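\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mre}{\hat q_{mre}}
\newcommand{\G}{\mathcal{G}_p}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}

\begin{center}
{\bf On harmonic and other shrinkage priors for predictive density estimation under $\alpha$-divergence loss}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\sc Summary}\end{center}
{\small
For independent $X\sim N_p(\theta,\sigma_X^2I_p)$ and $Y\sim N_p(\theta,\sigma_Y^2I_p)$, $p\ge3$, we ask when a Bayes predictive density for $Y$ dominates the minimum risk equivariant one under $\alpha$-divergence loss. Stein's harmonic prior is known to do so for $\alpha=\pm1$ and, for $|\alpha|<1$, when $\sigma_X^2/\sigma_Y^2$ lies below a bound which never exceeds $5/3$. We settle the question of whether a restriction on the variances is needed. There is a threshold $\alpha_p$ such that dominance holds for all variances if $\alpha\le\alpha_p$, while minimaxity fails for all large ratios if $\alpha_p<\alpha<1$. The threshold is smaller than $4/p-1$, by an amount exponentially small in $p$. For Hellinger loss, the harmonic prior is minimax for all variances if and only if $p=3$. We also give explicit priors, free of $\alpha$ and $\sigma_Y^2$, whose Bayes predictive densities are admissible and minimax for every $|\alpha|<1$ and every $\sigma_Y^2$. These can be taken to be proper when $p\ge5$. The proofs combine a weighted representation of Bayes predictive densities with a concave inequality, and with the logarithmic Sobolev and Brascamp--Lieb inequalities.
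}

\section{Introduction}

\subsection{Problem and model}

Let
\begin{equation}\label{model}
X\sim N_p(\theta,\sigma_X^2I_p),\qquad Y\sim N_p(\theta,\sigma_Y^2I_p)
\end{equation}
be independent, with $\theta\in\R^p$ unknown and known variances whose ratio is $r=\sigma_X^2/\sigma_Y^2$. We take $p\ge3$ unless stated otherwise. The density $q_\theta$ of $Y$ is to be estimated by $\hat q(\cdot;X)$, at the cost
\begin{equation}\label{loss}
L_\alpha(\theta,\hat q)=\frac{4}{1-\alpha^2}\Big(1-\int_{\R^p}\hat q^{\,(1+\alpha)/2}\,q_\theta^{(1-\alpha)/2}\,dy\Big),\qquad |\alpha|<1 .
\end{equation}
The case $\alpha=0$ is Hellinger loss, up to a constant. The family is completed by Kullback--Leibler loss $L_{-1}=\int q_\theta\log(q_\theta/\hat q)$ and its reverse $L_1=\int\hat q\log(\hat q/q_\theta)$. We write $R_\alpha(\theta,\hat q)=\E_\theta L_\alpha(\theta,\hat q(\cdot;X))$ and, for $\alpha<1$,
$$n=\frac{2}{1-\alpha}\in[1,\infty),$$
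which need not be an integer. The minimum risk equivariant predictive density is
$$\mre(\cdot;X)\sim N_p\big(X,(\sigma_Y^2+\sigma_X^2/n)I_p\big).$$
It has constant risk and is minimax (Liang and Barron, 2004, for $\alpha=-1$; Maruyama and Ohnishi, 2017, Appendix, for $|\alpha|<1$). We say that $\hat q$ {\em strictly dominates} $\mre$ if its risk is smaller at every $\theta$.

\subsection{Predictive density estimation with shrinkage priors}

The two ends of the family are well understood. For $\alpha=1$, Bayes predictive densities are {\em plug-in} densities and the problem is that of estimating $\theta$ under squared error loss. The results of Baranchik (1970), Strawderman (1971) and Stein (1981) then apply. For $\alpha=-1$, Komaki (2001) proved that the harmonic prior
$$\pi_H(\theta)=\|\theta\|^{-(p-2)}$$
leads to an improvement on $\mre$ whatever the variances. George, Liang and Xu (2006) extended this to superharmonic priors and to proper hierarchical priors, and Brown, George and Xu (2008) treated admissibility.

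Much less is available for $|\alpha|<1$. Ghosh, Mergel and Datta (2008) improved on $\mre$ with non-Bayesian normal densities centred at shrinkage estimators, and L'Moudden and Marchand (2018) studied variance expansion. The work closest to ours is that of Maruyama and Ohnishi (2017), published as Maruyama, Matsuda and Ohnishi (2019); we quote from the former version. Motivated by the principle that such phenomena should not depend on the loss (Brown, 1979), they sought to connect the two ends. They proved that $\hat q_{\pi_H}$ dominates $\mre$ if
\begin{equation}\label{MO}
r\le\frac{p+2}{p(1+\alpha)}\ \ (n=2,3,\ldots),\qquad
r\le\frac{p+2}{p}\,\frac{n^2(n-\lceil n\rceil+1)}{2\lceil n\rceil(\lceil n\rceil-1)}\ \ (n\notin\mathbb N).
\end{equation}
These bounds are at most $5/3$, and the second tends to $0$ as $\alpha\downarrow-1$, although no bound is required at $\alpha=-1$. This leaves two questions which, to our knowledge, have remained open.
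\begin{enumerate}
\item[{\bf (I)}] Is $\hat q_{\pi_H}$ minimax for all variances?
\item[{\bf (II)}] Is there, for every $\alpha$ and all variances, an admissible minimax Bayes predictive density?
\end{enumerate}

\subsection{Description of main findings}

Our approach has points in common with that of Marchand and Sadeghkhani (2017), who studied a different problem, that of two normal means whose difference is constrained. They express the Bayes predictive density as $\mre$ weighted by the $n$th power of a Gaussian average of the prior (their Lemma 2.1). They also handle $\alpha$-divergence by a concave inequality, replacing a concave function by its tangent so as to reach a more tractable problem (their Lemma 3.5; see also Kubokawa, Marchand and Strawderman, 2015). We use a representation of the same form, and apply a tangent bound to the weight itself, in logarithmic coordinates. This replaces the prior by a power of $\|\theta\|$, and the variances then disappear by scaling.

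Question {\bf (I)} is answered by Theorem \ref{harmonic}. For $|\alpha|<1$, $\hat q_{\pi_H}$ is minimax for all variances if and only if $\alpha\le\alpha_p$, where $\alpha_p$ is determined by an explicit inequality and satisfies
$$\frac{3-p}{p-1}\le\alpha_p<\frac{4-p}{p},\qquad \frac{4-p}{p}-\alpha_p=e^{-p/2+O(\log p)} .$$
Thus no bound such as (\ref{MO}) is needed for $\alpha\le\alpha_p$, while some bound is unavoidable for $\alpha_p<\alpha<1$.

Question {\bf (II)} is answered affirmatively by Theorem \ref{universal}. For instance, the convolution of $\pi_H$ with a $N_p(0,2\sigma_X^2I_p)$ density yields admissible minimax predictive densities for all $p\ge3$, $|\alpha|<1$ and $\sigma_Y^2$.

Section 2 contains the representations. Section 3 gives general dominance results, including versions of Baranchik's theorem and of the superharmonicity criterion. Section 4 answers the two questions, Section 5 gives illustrations, and one estimate is deferred to the Appendix.

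\section{Bayesian predictive density estimators}

\subsection{Representation and risk}

Throughout, $Z$ and $Z'$ are independent $N_p(0,I_p)$ vectors and $\phi_u$ is the $N_p(0,uI_p)$ density. For positive $f$, set $P_uf(x)=\E f(x+\sqrt u Z)$ and
$$M_{k,u}f=(P_uf^k)^{1/k}\ \ (k\ne0),\qquad M_{0,u}f=\exp(P_u\log f),\qquad T_uf=M_{1-n,u}(M_{n,u}f).$$
The operator $T_u$ preserves order and is positively homogeneous. Define
\begin{equation}\label{st}
\gamma=\frac{1}{1+r/n},\qquad s=\gamma\sigma_X^2,\qquad t=\frac{\sigma_X^2-s}{n}=\frac{rs}{n^2},\qquad K=\gamma^{\frac{(n-1)p}{2n}} .
\end{equation}
For a prior density $\pi$, we write $m=P_s\pi$.

The next lemma is the analogue, for general priors, of Lemma 2.1 of Marchand and Sadeghkhani (2017). It is contained in Section 2 of Maruyama and Ohnishi (2017) and, for $n=1$, in George, Liang and Xu (2006). We include the proof because its first step is needed again.

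\begin{lemma}\label{rep}
Let $-1\le\alpha<1$ and suppose that $P_tm^n$ is finite. If $n=1$, suppose also that $\log m$ is Lipschitz.
\begin{enumerate}
\item[{\bf (a)}] With $w=\gamma x+(1-\gamma)y$, the Bayes predictive density is
$$\hat q_\pi(y;x)=\mre(y;x)\,\frac{m^n(w)}{P_tm^n(x)} .$$
\item[{\bf (b)}] Let $W\sim N_p(\theta,sI_p)$. For $n>1$,
\begin{equation}\label{J}
R_\alpha(\theta,\mre)-R_\alpha(\theta,\hat q_\pi)=\frac{4K}{1-\alpha^2}\{J(\theta)-1\},\qquad J(\theta)=\E\Big(\frac{m(W)}{T_tm(W)}\Big)^{n-1}.
\end{equation}
For $n=1$, the difference in risks is $\E\log\{m(W)/T_tm(W)\}$.
\end{enumerate}
\end{lemma}
\pf Completing the square in $\theta$ gives
\begin{equation}\label{square}
\phi_{\sigma_X^2}(x-\theta)\,q_\theta^{1/n}(y)=K\,\phi_s(w-\theta)\,\mre^{\,1/n}(y;x).
\end{equation}
Integrate against $\pi$. By H\"older's inequality (Jensen's if $n=1$), the posterior expected loss is minimized by $\hat q\propto\mre\,m^n(w)$. Since $w\sim N_p(x,tI_p)$ when $y\sim\mre(\cdot;x)$, part {\bf (a)} follows.

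Under the density $\phi_s(w-\theta)\mre(y;x)$ of $(x,y)$, the vectors $w$ and $x-w$ are independent with laws $N_p(\theta,sI_p)$ and $N_p(0,tI_p)$. By (\ref{square}), for $n>1$,
$$\E_\theta\int\hat q_\pi^{\,1-1/n}q_\theta^{1/n}\,dy=K\,\E\Big(\frac{m(W)}{M_{n,t}m(W+\sqrt tZ)}\Big)^{n-1}=KJ(\theta),$$
while the corresponding quantity for $\mre$ is $K$. For $n=1$, take instead the expectation of $\log(\hat q_\pi/\mre)$. \qed

\subsection{Examples of priors}

When $m(w)=m_0(\|w\|)$, we call $b(z)=-zm_0'(z)/m_0(z)$, $z>0$, the {\em shrinkage function}. Our main examples have the form
\begin{equation}\label{mix}
m(w)\propto\int_0^\Lambda\lambda^{c/2-1}\,\omega(\lambda)\,e^{-\lambda\|w\|^2/2}\,d\lambda ,
\end{equation}
where $c>0$, $\Lambda<\infty$, the function $\omega$ is positive, bounded and nonincreasing, and $\log\omega(e^u)$ is concave in $u$.

\begin{lemma}\label{mixture}
Let $m$ be as in (\ref{mix}). Set $f=\log m$, $\bar\lambda(w)=b(\|w\|)/\|w\|^2$ and $L=c\Lambda/(c+2)$.
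\begin{enumerate}
\item[{\bf (a)}] The function $b$ is nondecreasing, with $0<b<c$, and $0<\bar\lambda\le L$. Moreover, $f$ is Lipschitz and $m(w)\le C(1+\|w\|)^{-c}$ for some $C$.
\item[{\bf (b)}] The Hessian of $f$ has $p-1$ eigenvalues equal to $-\bar\lambda$, and its remaining eigenvalue $\nu$ satisfies $|\nu|\le\bar\lambda$.
\item[{\bf (c)}] We have $2\Delta f+\|\nabla f\|^2<-\{2(p-2)-c\}\bar\lambda$ for $w\neq0$.
\end{enumerate}
\end{lemma}
\pf Give $\lambda$ the density proportional to the integrand in (\ref{mix}), and let $z=\|w\|$, $\rho=z^2/2$. Then $\bar\lambda=\E\lambda$ and $b=2\E g$, where $g=\rho\lambda$ has density proportional to
$$g^{c/2-1}e^{-g}\,\omega(g/\rho)\,\mathbb I(g<\Lambda\rho).$$
By the concavity assumption, this family has an increasing likelihood ratio in $\rho$, so that $b$ is nondecreasing. Comparing with the Gamma$(c/2)$ law gives $b<c$. Comparing the law of $\lambda$ with the density proportional to $\lambda^{c/2-1}$ on $(0,\Lambda)$ gives $\bar\lambda\le L$. Hence $\|\nabla f\|^2=b\bar\lambda\le cL$. The bound on $m$ follows from the boundedness of $\omega$.

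The Hessian of $f$ is $-\bar\lambda I_p+\mathbb V(\lambda)\,ww^T$, so that $\nu\ge-\bar\lambda$. Differentiating radially gives $\nu=\bar\lambda-b'(z)/z\le\bar\lambda$. Finally,
$$2\Delta f+\|\nabla f\|^2=-2b'(z)/z-\bar\lambda\{2(p-2)-b\},$$
which yields {\bf (c)}. \qed

\begin{example}[Power priors]\label{power}
For $0<\kappa<p$, let $U_\kappa(x)=\E\|x+Z\|^{-\kappa}$, and set $a=\kappa/2$, $\varepsilon=(p-\kappa)/2$, $\rho=\|x\|^2/2$. Writing $\|\cdot\|^{-\kappa}$ as a scale mixture of Gaussian kernels, and then expanding $e^{(1-\lambda)\rho}$, gives
\begin{equation}\label{U}
U_\kappa(x)=\frac{2^{-a}}{\Gamma(a)}\int_0^1\lambda^{a-1}(1-\lambda)^{\varepsilon-1}e^{-\lambda\rho}\,d\lambda
=2^{-a}e^{-\rho}\sum_{k\ge0}\frac{\Gamma(k+\varepsilon)\,\rho^k}{k!\,\Gamma(k+a+\varepsilon)} .
\end{equation}
The prior $\|\theta\|^{-c}$, $0<c<p$, has $m(w)=s^{-c/2}U_c(w/\sqrt s)$. For $c\le p-2$, this is of the form (\ref{mix}) with $\Lambda=1/s$ and $\omega(\lambda)=(1-s\lambda)^{(p-c)/2-1}$.
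\end{example}

\begin{example}[Hierarchical priors]\label{hier}
For $c\ge p-2$ and $\tau>0$, consider the following variant of the priors of Strawderman (1971) and of George, Liang and Xu (2006):
\begin{equation}\label{pictau}
\pi_{c,\tau}(\theta)=\int_\tau^\infty\phi_u(\theta)\,(u+\sigma_X^2)^{-(c-p+2)/2}\,du .
\end{equation}
It is proper if and only if $c>p$, and $\pi_{p-2,\tau}\propto P_\tau\pi_H$. The substitution $\lambda=1/(u+s)$ shows that $m$ is of the form (\ref{mix}), with $\Lambda=1/(\tau+s)$ and $\omega(\lambda)=\{1+(\sigma_X^2-s)\lambda\}^{-(c-p+2)/2}$.
\end{example}

\section{General dominance results}

By Lemma \ref{rep}, an inequality $T_tm\le m$ which is strict on a set of positive measure implies strict dominance. We obtain such inequalities in two ways: {\bf (A)} by comparison with power functions, and {\bf (B)} by a variance inequality.

\subsection{A critical exponent for power functions}

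For $0<\kappa<p$ and $j>0$, define
$$V_\kappa=U_\kappa^{-1/\kappa},\qquad\Psi_\theta(\kappa,j)=\big\{\E\,V_\kappa^j(\theta+Z)\big\}^{1/j}.$$
For $h_c=\|\cdot\|^{-c}$, $n>1$ and $nc<p$, we have $T_1h_c(\theta)=\Psi_\theta(nc,(n-1)c)^{-c}$.

\begin{definition}
Let $\G$ be the set of pairs $(n,c)$, with $n>1$, $c>0$ and $nc<p$, such that
\begin{equation}\label{good}
\Psi_\theta(nc,(n-1)c)\ge\|\theta\|\quad\hbox{for all }\theta\in\R^p .
\end{equation}
\end{definition}

By scaling, $(n,c)\in\G$ implies $T_uh_c\le h_c$ for every $u>0$. Lowering $n$ or $c$ increases $V_{nc}$, but it also lowers the order of the mean in $\Psi_\theta$, so that two effects compete. The next lemma shows that the first one prevails. Its proof adapts the argument by which hypercontractivity is derived from a logarithmic Sobolev inequality (Gross, 1975; Bobkov, Gentil and Ledoux, 2001).

\begin{lemma}\label{monotone}
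The function $\Psi_\theta$ is continuous. If $(n,c)\in\G$, $1<n'\le n$ and $0<c'\le c$, then $(n',c')\in\G$.
\end{lemma}
\pf By (\ref{U}), $U_\kappa(x)$ is smooth in $(\kappa,x)$ and $\|\nabla\log U_\kappa(x)\|\le\|x\|$. Also, $|\log U_\kappa(x)|\le C\log(2+\|x\|)$ locally uniformly in $\kappa$. A bound of the same type holds for $\partial_\kappa\log U_\kappa$, since $\log U_\kappa$ is convex in $\kappa$. Thus $\Psi_\theta$ is $C^1$ and we may differentiate under the expectation.

Let $D$ denote Kullback--Leibler divergence. Let $\mu_x$ have density proportional to $\|v\|^{-\kappa}\phi_1(v-x)$, so that its mean is $x+\nabla\log U_\kappa(x)$. Direct differentiation gives
$$\partial_\kappa\log V_\kappa(x)=-\kappa^{-2}D\big(\mu_x\,\|\,N_p(x,I_p)\big).$$
Any law with mean $x+v$ has divergence at least $\|v\|^2/2$ from $N_p(x,I_p)$. Therefore $\partial_\kappa\log V_\kappa\le-\frac12\|\nabla\log V_\kappa\|^2$.

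Now let $\tilde\mu$ have density proportional to $V_\kappa^j(x)\phi_1(x-\theta)$, and set $A=\frac12\E_{\tilde\mu}\|\nabla\log V_\kappa\|^2$. Then
$$\partial_\kappa\log\Psi_\theta=\E_{\tilde\mu}\,\partial_\kappa\log V_\kappa\le-A,\qquad
\partial_j\log\Psi_\theta=j^{-2}D\big(\tilde\mu\,\|\,N_p(\theta,I_p)\big)\le A .$$
The last step is the Gaussian logarithmic Sobolev inequality, which states that a law with density $g$ with respect to $N_p(\theta,I_p)$ has divergence at most half its expectation of $\|\nabla\log g\|^2$.

Hence $\Psi_\theta$ is nonincreasing along every direction $(d\kappa,dj)$ with $d\kappa\ge dj\ge0$. The segment from $(n'c',(n'-1)c')$ to $(nc,(n-1)c)$ has such a direction, since $d\kappa-dj=c-c'\ge0$ and $dj\ge0$. \qed

\begin{lemma}\label{bounds}
\begin{enumerate}
\item[{\bf (a)}] We have $(n,(p-2)/n)\in\G$ for every $n>1$.
\item[{\bf (b)}] If $(n,c)\in\G$, then
\begin{equation}\label{nec}
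\Gamma\Big(\frac{p-nc}{2}\Big)\le\Gamma(p/2)\,(2e/c)^{nc/2}\;n^{\frac{pn}{2(n-1)}} .
\end{equation}
\item[{\bf (c)}] We have $\big(\frac{p-2\varepsilon}{p-2},\,p-2\big)\in\G$ for $\varepsilon=1/2$ and, for all large $p$, for $\varepsilon=23\,p\,e^{-p/2}$.
\end{enumerate}
\end{lemma}
\pf {\bf (a)} Since $\|x\|^{2-p}$ is superharmonic, $V_{p-2}(x)\ge\|x\|$. Power means increase with their order, so that
$$\Psi_\theta(p-2,j)\ge(\E\|\theta+Z\|^j)^{1/j}\ge V_{p-2}(\theta)\ge\|\theta\|.$$

{\bf (b)} Let $\kappa=nc$, $\delta=1-1/n$ and $j=\delta\kappa$. The term $k=0$ in (\ref{U}) gives
$$V_\kappa^j(x)=U_\kappa^{-\delta}(x)\le\{2^a\Gamma(p/2)/\Gamma(\varepsilon)\}^\delta\,e^{\delta\|x\|^2/2}.$$
Also, $\E e^{\delta\|\theta+Z\|^2/2}=n^{p/2}e^{\delta n\|\theta\|^2/2}$. Inserting these in (\ref{good}) at $\|\theta\|^2=c$ yields (\ref{nec}).

{\bf (c)} See the Appendix. \qed

\medskip
By continuity, $\G$ is relatively closed in $\{n>1,\ c>0,\ nc<p\}$. The left side of (\ref{nec}) diverges as $nc\uparrow p$. The maxima
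\begin{equation}\label{crit}
c^*(n,p)=\max\{c:(n,c)\in\G\},\qquad n_p=\max\{n:(n,p-2)\in\G\}
\end{equation}
therefore exist, and
\begin{equation}\label{critbounds}
\frac{p-2}{n}\le c^*(n,p)<\frac pn,\qquad\frac{p-1}{p-2}\le n_p<\frac p{p-2}.
\end{equation}
By Lemma \ref{monotone}, $(n,c)\in\G$ if and only if $0<c\le c^*(n,p)$, and $p-2\le c^*(n,p)$ if and only if $n\le n_p$.

\subsection{Improvements through a concave inequality}

The following is a version of Baranchik's (1970) theorem for $\alpha$-divergence loss, with $c^*(n,p)$ in place of $2(p-2)$.

\begin{theorem}\label{baranchik}
Consider model (\ref{model}) with $|\alpha|<1$. Suppose that $m$ is finite, spherically symmetric and nonconstant, and that its shrinkage function is nondecreasing with $0\le b\le c^*(n,p)$. Then $\hat q_\pi$ strictly dominates $\mre$.
\end{theorem}
\pf The function $u\mapsto\log m_0(e^u)$ has derivative $-b(e^u)$ and is therefore concave. Fix $w\ne0$ and let $c=b(\|w\|)$. The tangent at $u=\log\|w\|$ gives
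$$m(x)\le H(x):=m(w)\,\big(\|x\|/\|w\|\big)^{-c}\qquad\hbox{for all }x\ne0 .$$
If $c=0$, this implies $T_tm(w)\le m(w)$. If $c>0$, then $(n,c)\in\G$. Moreover, $m<H$ near the origin, because $m$ is bounded. Hence
$$T_tm(w)<T_tH(w)\le H(w)=m(w).$$
The second case occurs on a set of positive measure, and Lemma \ref{rep} completes the proof. \qed

\begin{theorem}\label{powerthm}
Consider model (\ref{model}) with $|\alpha|<1$ and $\pi(\theta)=\|\theta\|^{-c}$, $0<c<p$.
\begin{enumerate}
\item[{\bf (a)}] If $c\le\min\{c^*(n,p),p-2\}$, then $\hat q_\pi$ strictly dominates $\mre$ for every $r$.
\item[{\bf (b)}] If $c>c^*(n,p)$, there exists $r_0$ such that $\hat q_\pi$ is not minimax for any $r\ge r_0$.
\end{enumerate}
\end{theorem}
\pf Part {\bf (a)} follows from Theorem \ref{baranchik}, Lemma \ref{mixture} and Example \ref{power}.

For {\bf (b)}, by scale invariance we may take $t=1$. Then $s=n^2/r\to0$ as $r\to\infty$, and we write $m_s$ for $m$. There is a $\theta\ne0$ for which
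$$J_0:=\pi^{n-1}(\theta)\;\E\,(M_{n,1}\pi)^{1-n}(\theta+Z)<1 .$$
If $nc<p$, this is the failure of (\ref{good}). If $nc\ge p$, then $M_{n,1}\pi\equiv\infty$ and $J_0=0$. With $W_s=\theta+\sqrt sZ'$, we have
$$J(\theta)=\E\big[m_s^{n-1}(W_s)\,(M_{n,1}m_s)^{1-n}(W_s+Z)\big].$$
As $s\to0$, $m_s\to\pi$ locally uniformly away from the origin. Hence $m_s(W_s)\to\pi(\theta)$ and, by Fatou's lemma,
$$\liminf_{s\to0}M_{n,1}m_s(W_s+Z)\ge M_{n,1}\pi(\theta+Z).$$
For $s\le1$, formula (\ref{U}) and Jensen's inequality give
$$m_s(w)\le C\min(\|w\|^{-c},s^{-c/2}),\qquad M_{n,1}m_s(x)\ge P_{1+s}\pi(x)\ge(\|x\|^2+2p)^{-c/2}.$$
The event $\{\sqrt s\|Z'\|>\|\theta\|/2\}$ has probability exponentially small in $1/s$, so its contribution to $J(\theta)$ tends to $0$. On its complement, the integrand is bounded by a fixed polynomial in $\|Z\|$. The reverse Fatou lemma now gives $\limsup_{s\to0}J(\theta)\le J_0<1$. By (\ref{J}), for all large $r$ the risk at $\theta$ exceeds the constant risk of $\mre$. \qed

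\medskip
Theorem \ref{powerthm} also identifies the correct form of the superharmonicity criterion. Part {\bf (a)} below builds on Corollary 2.1 of Maruyama and Ohnishi (2017), where the assumption is placed on $m^n$.

\begin{proposition}\label{super}
Let $|\alpha|<1$.
\begin{enumerate}
\item[{\bf (a)}] If $\pi^n$ is positive, superharmonic and nonconstant, then $\hat q_\pi$ strictly dominates $\mre$ for all variances.
\item[{\bf (b)}] For each $k\in[1,n)$, part {\bf (a)} is false for all large $p$ if $\pi^n$ is replaced by $\pi^k$.
\end{enumerate}
\end{proposition}
\pf By Minkowski's integral inequality, $M_{n,t}m\le P_s(M_{n,t}\pi)\le P_s\pi=m$. As $m$ is nonconstant, $T_tm\le M_{1-n,t}m<M_{n,t}m\le m$, which proves {\bf (a)}. For {\bf (b)}, apply Theorem \ref{powerthm} with $c=(p-2)/k$, which exceeds $p/n$ for large $p$. \qed

\subsection{Improvements through a variance inequality}

Exponents larger than $c^*(n,p)$ are allowed when $m$ is sufficiently spread out.

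\begin{theorem}\label{BL}
Consider model (\ref{model}) with $-1\le\alpha<1$. Let $m$ be as in (\ref{mix}), with $p-2\le c<2(p-2)$, and let $L=c\Lambda/(c+2)$. Then $\hat q_\pi$ strictly dominates $\mre$ whenever
\begin{equation}\label{BLcond}
(2n-1)\,p\,t\,L\le2(p-2)-c .
\end{equation}
\end{theorem}
\pf Let $f=\log m$ and $g_u=\log M_{n,u}m$ for $0\le u\le t$. Then $\partial_ug_u=\frac12(\Delta g_u+n\|\nabla g_u\|^2)$. Set $S_u=2\Delta g_u+\|\nabla g_u\|^2$. As in Theorem 2.2 of Maruyama and Ohnishi (2017), the heat equation gives, for $n>1$,
\begin{equation}\label{flow}
\frac{d}{du}P_u\big(e^{(1-n)g_u}\big)=-\frac{n-1}{2}\,P_u\big(e^{(1-n)g_u}S_u\big).
\end{equation}
For $n=1$ it gives $\frac d{du}P_ug_u=\frac12P_uS_u$. The differentiation is justified because $f$, and hence $g_u$, has bounded first and second derivatives in space. In both cases, $T_tm<m$ will follow if $S_u<0$ for $0<u\le t$.

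Fix $x$ and $u$. Let $\mu$ have density proportional to $e^{nf(w)}\phi_u(w-x)$. Then $\nabla g_u(x)=\E_\mu\nabla f$ and $\Delta g_u(x)=\E_\mu\Delta f+nv$, where $v=\E_\mu\|\nabla f-\E_\mu\nabla f\|^2$. By Lemma \ref{mixture}{\bf (c)},
\begin{equation}\label{S}
S_u(x)=\E_\mu\big(2\Delta f+\|\nabla f\|^2\big)+(2n-1)v<-\{2(p-2)-c\}\,\E_\mu\bar\lambda+(2n-1)v .
\end{equation}

The inequality of Brascamp and Lieb (1976) states that, for a density proportional to $e^{-F}$ with $\nabla^2F$ positive definite, the variance of a function $h$ is at most $\E[\nabla h^T(\nabla^2F)^{-1}\nabla h]$. Here $\nabla^2F=u^{-1}I_p-n\nabla^2f$. Put $B=nu\bar\lambda$. Condition (\ref{BLcond}) and $c\ge p-2$ imply $B\le(p-2)/p$, so that $\nabla^2F$ is positive definite by Lemma \ref{mixture}{\bf (b)}. Applying the inequality to each $\partial_if$ and summing, we get
$$v\le u\,\E_\mu\Big[\frac{(p-1)\bar\lambda^2}{1+B}+\frac{\bar\lambda^2}{1-B}\Big]
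=u\,\E_\mu\Big[\bar\lambda^2\,\frac{p-(p-2)B}{1-B^2}\Big]\le p\,t\,L\,\E_\mu\bar\lambda .$$
The last step uses $pB\le p-2$. With (\ref{S}) and (\ref{BLcond}), this gives $S_u(x)<0$. \qed

\section{Bayesian dominance results}

\subsection{The harmonic prior}

We can now answer question {\bf (I)}.

\begin{theorem}\label{harmonic}
Consider model (\ref{model}) with $p\ge3$, and set $\alpha_p=1-2/n_p$, with $n_p$ as in (\ref{crit}).
\begin{enumerate}
\item[{\bf (a)}] If $-1<\alpha\le\alpha_p$, then $\hat q_{\pi_H}$ strictly dominates $\mre$ for all $\sigma_X^2$ and $\sigma_Y^2$.
\item[{\bf (b)}] If $\alpha_p<\alpha<1$, then $\hat q_{\pi_H}$ is not minimax for any sufficiently large $\sigma_X^2/\sigma_Y^2$.
\item[{\bf (c)}] We have $\frac{3-p}{p-1}\le\alpha_p<\frac{4-p}{p}$ and, for an absolute constant $C$,
$$\frac{e^{-p/2}}{Cp}\le\frac{4-p}{p}-\alpha_p\le Ce^{-p/2}.$$
\end{enumerate}
\end{theorem}
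\pf Parts {\bf (a)} and {\bf (b)} are Theorem \ref{powerthm} with $c=p-2$, since $p-2\le c^*(n,p)$ if and only if $n\le n_p$. The first claim in {\bf (c)} restates (\ref{critbounds}).

For the second claim, it suffices to consider large $p$. Write $n_p(p-2)=p-2\varepsilon_p$, with $0<\varepsilon_p\le1/2$. Then
\begin{equation}\label{gap}
\frac{4-p}{p}-\alpha_p=\frac{4(p-2)\,\varepsilon_p}{p\,(p-2\varepsilon_p)} .
\end{equation}
Lemma \ref{bounds}{\bf (c)} gives $\varepsilon_p\le23pe^{-p/2}$. In the other direction, apply (\ref{nec}) to $(n_p,p-2)$. Using $\log n\le n-1$ and (\ref{critbounds}), we obtain for $p\ge8$
$$\frac1{2\varepsilon_p}\le\Gamma(\varepsilon_p)\le\Gamma(p/2)\Big(\frac{2e}{p-2}\Big)^{(p-1)/2}e^{p^2/(2(p-2))}=O(e^{p/2}),$$
by Stirling's formula. The result follows from (\ref{gap}). \qed

\begin{corollary}
Under Hellinger loss, $\hat q_{\pi_H}$ is minimax for all variances if and only if $p=3$.
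\end{corollary}
\pf By Theorem \ref{harmonic}{\bf (c)}, $\alpha_3\ge0$, while $\alpha_p<0$ for $p\ge4$. \qed

\medskip
When $\alpha>\alpha_p$, dominance persists over a range of ratios.

\begin{corollary}\label{range}
For $|\alpha|<1$ and $p\ge3$, $\hat q_{\pi_H}$ strictly dominates $\mre$ whenever $r\le\frac{4}{(1-\alpha)(3+\alpha)}$.
\end{corollary}
\pf Apply Theorem \ref{BL} with $c=p-2$ and $\Lambda=1/s$. Condition (\ref{BLcond}) becomes $(2n-1)t\le s$, which is $r\le n^2/(2n-1)$. \qed

\begin{remark}
Unlike (\ref{MO}), this range always contains $r=1$ and grows without bound as $\alpha\to1$. It does not contain (\ref{MO}) in every case: for Hellinger loss with $p=4$ or $5$, for instance, the bound in (\ref{MO}) is slightly larger.
\end{remark}

\subsection{Admissible minimax predictive densities}

We turn to question {\bf (II)}. We first establish admissibility by Blyth's (1951) method, with logarithmic cut-offs as in Brown and Hwang (1982).

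\begin{lemma}\label{adm}
Let $p\ge1$ and $|\alpha|<1$. Let $\pi$ be a positive, locally integrable prior density such that $\log m$ is Lipschitz and $m(x)\le C(1+\|x\|)^{2-p}$. Then $\hat q_\pi$ is admissible.
\end{lemma}
\pf For $N\ge2$, let
$$g(\theta)=g_N(\theta)=\Big(1-\frac{\log(1+\|\theta\|)}{\log N}\Big)_+ ,$$
and let $\pi_N=g^2\pi$, which has finite mass. For fixed $x$, let $\E_x$ refer to the following law of $(w,\theta)$. The density of $w$ is proportional to $m^n(w)\phi_t(w-x)$, and that of $\theta$ given $w$ is proportional to $\phi_s(w-\theta)\pi(\theta)$. Write $|\xi|_k=(\E_x|\xi|^k)^{1/k}$ and $G(w)=\E_x[g^2(\theta)\mid w]$, so that $P_s\pi_N=Gm$.

By (\ref{square}), the $\pi_N$-integral of $\E_\theta\int\hat q^{\,1-1/n}q_\theta^{1/n}dy$ equals
$$K\iint\hat q^{\,1-1/n}\,\mre^{\,1/n}\,G(w)m(w)\,dy\,dx .$$
By H\"older's inequality, this is at most $K\int M_{n,t}m(x)\,|G|_n\,dx$. For $\hat q=\hat q_\pi$, it equals $K\int M_{n,t}m(x)\,|G|_1\,dx$. Thus, for every $\hat q$,
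\begin{equation}\label{blyth}
\int\{R_\alpha(\theta,\hat q_\pi)-R_\alpha(\theta,\hat q)\}\,\pi_N(\theta)\,d\theta\le\frac{4K}{1-\alpha^2}\int M_{n,t}m(x)\,\big(|G|_n-|G|_1\big)\,dx .
\end{equation}

For bounded $\xi$ and $k\ge2$, we have $|\xi|_k^2\le(\E_x\xi)^2+(k-1)|\xi-\E_x\xi|_k^2$ (Rio, 2009). Indeed, the function $h\mapsto|\E_x\xi+h(\xi-\E_x\xi)|_k^2$ has derivative $0$ at $h=0$, and its second derivative is at most $2(k-1)|\xi-\E_x\xi|_k^2$. Combining this with Jensen's inequality gives
\begin{equation}\label{smooth}
|G|_n-|G|_1\le|g(\theta)|_{2n}^2-\{\E_xg(\theta)\}^2\le4(2n-1)\,|g(\theta)-g(x)|_{2n}^2 .
\end{equation}

Since $\log m$ is Lipschitz, $M_{n,t}m\le Cm$, and each moment of $\|w-x\|$ is bounded uniformly in $x$. The same holds for $\|\theta-w\|$, because
$$\E_x[e^{v^T(\theta-w)}\mid w]=e^{s\|v\|^2/2}\,m(w+sv)/m(w).$$
Hence each moment of $\|\theta-x\|$ is uniformly bounded. Next,
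$$|g(\theta)-g(x)|\le\frac{\|\theta-x\|\,(1+\|\theta-x\|)}{(1+\|x\|)\log N},$$
so that (\ref{smooth}) is at most $C(1+\|x\|)^{-2}(\log N)^{-2}$. We use this bound for $\|x\|\le2N$. For $\|x\|>2N$, we have $g(x)=0$, and $g(\theta)\neq0$ requires $\|\theta-x\|>\|x\|/2$. By Markov's inequality, (\ref{smooth}) is then at most $C\|x\|^{-3}$. The right side of (\ref{blyth}) is therefore $O(1/\log N)$.

Suppose that $\hat q$ has risk everywhere at most that of $\hat q_\pi$. Since $g_N\uparrow1$, monotone convergence in (\ref{blyth}) shows that the two risks agree almost everywhere. All risk functions are continuous, because $\theta\mapsto\phi_{\sigma_X^2}(\cdot-\theta)$ is continuous in $L^1$ and $\theta\mapsto q_\theta^{1/n}$ is continuous in $L^n$. Hence the risks agree everywhere. \qed

\begin{theorem}\label{universal}
Consider model (\ref{model}) with $p\ge3$ and the prior $\pi_{c,\tau}$ of (\ref{pictau}), where
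$$p-2\le c<2(p-2),\qquad\tau\ge\frac{2pc}{(c+2)(2p-4-c)}\,\sigma_X^2 .$$
Then, for every $|\alpha|<1$ and every $\sigma_Y^2$, the Bayes predictive density strictly dominates $\mre$, is minimax, and is admissible. The prior can be chosen proper when $p\ge5$.
\end{theorem}
\pf By Example \ref{hier} and (\ref{st}), we have $L<c/\{(c+2)\tau\}$ and $(2n-1)t<2\sigma_X^2$. Hence (\ref{BLcond}) holds for all $n$ and $\sigma_Y^2$, and Theorem \ref{BL} gives dominance. Admissibility follows from Lemmas \ref{mixture}{\bf (a)} and \ref{adm}, since $c\ge p-2$. Finally, the interval $(p,2p-4)$ is nonempty for $p\ge5$. \qed

\begin{remark}
The dominance extends to $\alpha=-1$ by the same proof, and to $\alpha=1$ by Baranchik's theorem and Lemma \ref{mixture}{\bf (a)} with $s=\sigma_X^2$. Lemma \ref{adm} also shows that, for $|\alpha|<1$, $\hat q_{\pi_H}$ is always admissible, whether or not it is minimax, and that $\mre$ is admissible for $p\le2$.
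\end{remark}

\section{Examples, illustrations and further comments}

\begin{example}[Two explicit priors]
In Theorem \ref{universal}, the choice $c=p-2$, $\tau=2\sigma_X^2$ is allowed for all $p\ge3$. The choice $c=p+\frac12$, $\tau=20\sigma_X^2$ is allowed for all $p\ge5$. They correspond respectively to
$$\int_{2\sigma_X^2}^\infty\phi_u(\theta)\,du\qquad\hbox{and}\qquad\int_{20\sigma_X^2}^\infty\phi_u(\theta)\,(u+\sigma_X^2)^{-5/4}\,du ,$$
and the second prior is proper.
\end{example}

\begin{example}[Failure of the harmonic prior at moderate ratios]
Consider Hellinger loss with $p\ge4$. Scale so that $s=1$ and $t=r/4$. Put $d=1/(1+t)$ and normalize $m$ as
$$m(w)=(p/2-1)\int_0^1\lambda^{p/2-2}e^{-\lambda\|w\|^2/2}\,d\lambda .$$
Since $m(w)\ge e^{-\|w\|^2/2}$, two Gaussian integrations give
$$1/T_tm(w)\le(1+2t)^{3p/4}\,d^{\,p/2}\,e^{d\|w\|^2/2}.$$
Take $\|\theta\|^2=(p-4)t$ and write $v=1/(1+\lambda-d)$. Then
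$$\E\big[m(W)e^{d\|W\|^2/2}\big]=(p/2-1)\int_0^1\big[\{1-(1-d)v\}\,e^{-t(1-v)}\big]^{p/2-2}\,v^2\,d\lambda .$$
The expression in square brackets is log-concave in $v$ and attains its maximum $d$ at $v=1$. Also, $\int_0^1v^2d\lambda\le(1+t)/t$. Hence
$$J(\theta)\le\frac{(p-2)(1+t)^3}{2t}\left\{\frac{(1+2t)^3}{(1+t)^4}\right\}^{p/4}.$$
The ratio in braces is less than $1$ for $r\ge21$. For each such $r$, the harmonic prior thus fails to be minimax in all sufficiently high dimensions. For $p=100$ and $r=40$, the bound is below $0.07$. At this $\theta$, the expected Hellinger affinity of $\hat q_{\pi_H}$ is then less than $7\%$ of that of $\mre$.
\end{example}

The value $4/p-1$ has a simple informal explanation. As $\sigma_Y^2\to0$, the Bayes predictive density behaves like the normalized $n$th power of the posterior density. Under $\pi_H$, this power is not integrable at the origin when $n(p-2)\ge p$, which is to say $\alpha\ge4/p-1$. The predictive density then collapses towards the origin, whatever the data. Theorem \ref{harmonic}{\bf (c)} shows that this obstruction accounts for all failures outside an exponentially short interval of values of $\alpha$. Theorem \ref{universal} shows that smoothing the singularity on the scale $\sigma_X$ removes the difficulty altogether.

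\section{Concluding remarks}

The minimaxity of the harmonic prior at $\alpha=-1$ and $\alpha=1$ does not carry over to all the losses in between. It holds for all variances precisely when $\alpha\in[-1,\alpha_p]\cup\{1\}$. Nevertheless, the admissible minimax and proper Bayes minimax procedures known at the two ends have counterparts for every $\alpha$, and a single prior serves for all $\alpha$ and $\sigma_Y^2$.

Some finer questions remain. We have characterized $\alpha_p$ through (\ref{good}) and bounded it, but we have no closed form for it. For $\alpha>\alpha_p$, we have not determined the exact set of ratios for which $\hat q_{\pi_H}$ is minimax. We have also not ruled out proper Bayes minimax predictive densities for $p=3,4$ at a fixed $\alpha\in(-1,1)$.

\appendix
\section*{Appendix}
\subsection*{Proof of Lemma \ref{bounds}(c)}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

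Let $0<\varepsilon\le1/2$, $c=p-2$ and $\kappa=nc=p-2\varepsilon$. Set $a=\kappa/2\ge1$ and $\eta=1-\varepsilon$, so that $j=(n-1)c=2\eta$. With $\rho=\|x\|^2/2$, write $I(\rho)=\|x\|^\kappa U_\kappa(x)$.

\medskip\noindent{\bf (I) A sufficient condition.} We claim that (\ref{good}) follows from
\begin{equation}\label{IQ}
I(\rho)\le Q(\rho):=(1-\eta a/\rho)^{-a/\eta}\qquad\hbox{for all }\rho>\eta a .
\end{equation}
Indeed, (\ref{IQ}) gives
$$V_\kappa^j(x)=\|x\|^jI^{-\eta/a}(\rho)\ge\|x\|^j-2\eta a\|x\|^{j-2},$$
and this inequality is trivial for $\rho\le\eta a$. Now $\frac12\Delta\|x\|^j=2\eta a\|x\|^{j-2}$. The latter function is superharmonic, because $0<2-j\le1\le p-2$. Hence
$$\E\|\theta+Z\|^j-\|\theta\|^j=2\eta a\int_0^1\E\|\theta+\sqrt uZ\|^{j-2}\,du\ge2\eta a\,\E\|\theta+Z\|^{j-2}.$$
It follows that $\E V_\kappa^j(\theta+Z)\ge\|\theta\|^j$, as claimed.

\medskip\noindent{\bf (II) A bound on $I$.} Let $w_k=e^{-\rho}\rho^{a+k}/\Gamma(a+k+1)$. The sum $\sum_{k\ge0}w_k$ is the Gamma$(a)$ distribution function at $\rho$, so it is at most $1$. Also, $w_k=(a+k+1)w_{k+1}/\rho$. By (\ref{U}),
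$$I(\rho)=\sum_{k\ge0}\frac{\psi(k+\varepsilon+a)}{\psi(k+\varepsilon)}\,w_k,$$
where
$$\psi(z)=\frac{\Gamma(z+\eta)}{\Gamma(z)}=\frac{\eta}{\Gamma(1-\eta)}\int_0^\infty\frac{(1-e^{-zu})\,e^u}{(e^u-1)^{1+\eta}}\,du .$$
The integral formula follows from the Beta integral by an integration by parts, and it shows that $\psi$ is concave. Since $\psi(z+1)/\psi(z)=1+\eta/z$ and $a\ge1$, we get $\psi(z+a)/\psi(z)\le1+a\eta/z$. Therefore
\begin{equation}\label{Ibound}
I(\rho)\le1+\sum_{k\ge0}\frac{a\eta}{k+\varepsilon}\,w_k=1+\frac1\rho\sum_{k\ge0}\frac{a\eta\,(a+k+1)}{k+\varepsilon}\,w_{k+1}.
\end{equation}

\medskip\noindent{\bf (III) The case $\varepsilon=1/2$.} The coefficient of $w_{k+1}$ in (\ref{Ibound}) is $a(a+k+1)/(2k+1)$. It equals $a^2+a$ for $k=0$ and is at most $a^2$ for $k\ge1$. Stirling's lower bound for the Gamma function gives
$$\rho w_1=\frac{\rho^{a+2}e^{-\rho}}{\Gamma(a+2)}\le\sqrt{\frac{a+2}{2\pi}}\le\sqrt{a/2}.$$
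Using $a\ge1$ and then the binomial series for $Q$, we obtain
$$I(\rho)\le1+\frac{a^2}{\rho}+\frac{a\sqrt{a/2}}{\rho^2}\le1+\frac{a^2}{\rho}+\frac{a^3(2a+1)}{4\rho^2}\le Q(\rho).$$

\medskip\noindent{\bf (IV) The case of small $\varepsilon$.} Suppose that $a\ge6$. For $k\ge2$, the coefficient of $w_{k+1}$ in (\ref{Ibound}) is at most $a(a+3)/2\le3a^2/4$. The terms $k=0$ and $k=1$ contribute at most $(a/\varepsilon)w_0$ and $aw_1\le\rho w_0$. Hence
$$I(\rho)\le1+\frac{3a^2}{4\rho}+(a/\varepsilon+\rho)\,w_0 .$$
Since $Q\ge1+a^2/\rho$, inequality (\ref{IQ}) holds if $(a/\varepsilon+\rho)w_0\le(Q-1)/4$. As $(Q-1)/Q\ge(1+\rho/a^2)^{-1}$, it is enough to have
\begin{equation}\label{last}
4\,(1+\rho/a^2)\,(a/\varepsilon+\rho)\,w_0/Q\le1 .
\end{equation}
Put $y=\rho-\eta a>0$. Then $1/Q\le(y/\rho)^a$ and $1+\rho/a\le2+y/a$. Using $y^ze^{-y}\le\Gamma(z+1)$ for $z=a,a+1,a+2$, we find that the left side of (\ref{last}) is at most
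$$\frac{4a}{\varepsilon}\,e^{-\eta a}\,(2+y/a)^2\,\frac{y^ae^{-y}}{\Gamma(a+1)}\le\frac{4a}{\varepsilon}\,e^{-\eta a}\Big(9+\frac7a+\frac2{a^2}\Big)\le\frac{44a}{\varepsilon}\,e^{-\eta a}.$$
Finally, $a\le p/2$ and $\eta a\ge p/2-\varepsilon(1+p/2)$. For $\varepsilon=23pe^{-p/2}$, the last bound is at most $\frac{22}{23}e^{\varepsilon(1+p/2)}$, which is less than $1$ for all large $p$. \qed

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Baranchik, A.J. (1970). A family of minimax estimators of the mean of a multivariate normal distribution. {\em Ann. Math. Statist.}, 41, 642--645.
\item Blyth, C.R. (1951). On minimax statistical decision procedures and their admissibility. {\em Ann. Math. Statist.}, 22, 22--42.
\item Bobkov, S.G., Gentil, I. and Ledoux, M. (2001). Hypercontractivity of Hamilton--Jacobi equations. {\em J. Math. Pures Appl.}, 80, 669--696.
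\item Brascamp, H.J. and Lieb, E.H. (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. {\em J. Funct. Anal.}, 22, 366--389.
\item Brown, L.D. (1979). A heuristic method for determining admissibility of estimators, with applications. {\em Ann. Statist.}, 7, 960--994.
\item Brown, L.D., George, E.I. and Xu, X. (2008). Admissible predictive density estimation. {\em Ann. Statist.}, 36, 1156--1170.
\item Brown, L.D. and Hwang, J.T. (1982). A unified admissibility proof. In {\em Statistical Decision Theory and Related Topics III}, Vol. 1, 205--230. Academic Press.
\item George, E.I., Liang, F. and Xu, X. (2006). Improved minimax predictive densities under Kullback--Leibler loss. {\em Ann. Statist.}, 34, 78--91.
\item Ghosh, M., Mergel, V. and Datta, G.S. (2008). Estimation, prediction and the Stein phenomenon under divergence loss. {\em J. Multivariate Anal.}, 99, 1941--1961.
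\item Gross, L. (1975). Logarithmic Sobolev inequalities. {\em Amer. J. Math.}, 97, 1061--1083.
\item Komaki, F. (2001). A shrinkage predictive distribution for multivariate normal observables. {\em Biometrika}, 88, 859--864.
\item Kubokawa, T., Marchand, \'E. and Strawderman, W.E. (2015). On predictive density estimation for location families under integrated squared error loss. {\em J. Multivariate Anal.}, 142, 57--74.
\item Liang, F. and Barron, A. (2004). Exact minimax strategies for predictive density estimation, data compression, and model selection. {\em IEEE Trans. Inform. Theory}, 50, 2708--2726.
\item L'Moudden, A. and Marchand, \'E. (2018). On predictive density estimation under $\alpha$-divergence loss. arXiv:1806.02600.
\item Marchand, \'E. and Sadeghkhani, A. (2017). On predictive density estimation with additional information. arXiv:1709.07778.
\item Maruyama, Y., Matsuda, T. and Ohnishi, T. (2019). Harmonic Bayesian prediction under $\alpha$-divergence. {\em IEEE Trans. Inform. Theory}, 65, 5352--5366.
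\item Maruyama, Y. and Ohnishi, T. (2017). Harmonic Bayesian prediction under $\alpha$-divergence. arXiv:1605.05899.
\item Rio, E. (2009). Moment inequalities for sums of dependent random variables under projective conditions. {\em J. Theoret. Probab.}, 22, 146--163.
\item Stein, C. (1981). Estimation of the mean of a multivariate normal distribution. {\em Ann. Statist.}, 9, 1135--1151.
\item Strawderman, W.E. (1971). Proper Bayes minimax estimators of the multivariate normal mean. {\em Ann. Math. Statist.}, 42, 385--388.
\end{list}
}

\end{document}
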